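# A classification of the determinantal facet ideals whose minors form a Gröbner basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Seccia and Varbaro proved that the maximal minors indexed by a *traceable* complex form a Gröbner basis for a diagonal order exactly when the complex is unit-interval. We give a complete classification, with no hypothesis on the complex and for minors of every size. It settles a conjecture of Almousa and VandeBogert, which is true for diagonal orders and false for general term orders. It also shows that all these ideals define F-pure rings. Finally, we extend the theorem of Benedetti, Seccia and Varbaro on semi-closed complexes to a strictly larger class, and we determine when the radical of a determinantal facet ideal lies in the standard Knutson family.

## 1. Introduction

Let $K$ be a field, $X=(x_{ij})$ a generic $m\times n$ matrix, and $S=K[X]$. Fix $2\le r\le m$. Let $\Delta$ be a nonempty family of $r$-subsets of $[n]$, the *facets* of a pure $(r-1)$-dimensional complex. The labeling of the vertices is fixed unless we say otherwise.

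Let $\mathcal G$ be the set of $r$-minors of $X$ whose column set lies in $\Delta$, and let $J_\Delta=(\mathcal G)$. For $r=m$ this is the determinantal facet ideal of [EHHM]. The general case was introduced in [AV].

A term order is *diagonal* if the leading term of every minor is its main diagonal. We call $\Delta$ *Gröbner* if $\mathcal G$ is a Gröbner basis for a diagonal order. Comparing Hilbert functions shows that this does not depend on the diagonal order chosen.

We write $F_1<\dots<F_r$ for the entries of a facet $F$, and $F+g$, $F-a$ for adding and removing a vertex. The *range* of a set $Q$ is $[\min Q,\max Q]$, and $X_Q$ is the submatrix with column set $Q$. A *clique* is a set of at least $r$ vertices all of whose $r$-subsets are facets.

A family $\mathcal A\subseteq\Delta$ with vertex set $V(\mathcal A)$ is **convex** if, for each $F\in\mathcal A$, all $r$-subsets of $V(\mathcal A)\cap[F_1,F_r]$ lie in $\mathcal A$. In the language of [BSV], this says that $\mathcal A$ is unit-interval on its own vertex set, with the induced order.

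### Previous results

For $r=m=2$, the Gröbner graphs are the closed graphs [HHHKR]. In higher dimension the following was known.

- For $r=m$, closed complexes are Gröbner [EHHM]. The converse claimed there is false [BSV].
- Unit-interval complexes are Gröbner [Se2, BSV, AV]. For $r=m$ the converse holds if $\Delta$ is *traceable*, that is, contains every set of $r$ consecutive vertices [BSV, Main Theorem V].
- "Lcm-closed" complexes (see Section 5) are Gröbner [AV]. Almousa and VandeBogert conjectured the converse for $r=m$. They proved it for $m=2$, and [BSV] gives the traceable case.
- For $r=m$, Khosh-Ahang Ghasr [KA] gave a sufficient condition ("strong closed") and a weaker necessary condition ("poor closed").

Main Theorem VI of [BSV] says that for $r=m$ and $\Delta$ semi-closed, $J_\Delta$ has a squarefree initial ideal and, in positive characteristic, an F-pure quotient. Its proof places $J_\Delta$ in the Knutson family $\mathcal C_\mu$ recalled in Section 2. For graphs, Seccia [Se3] showed that membership in $\mathcal C_\mu$ characterizes the weakly closed graphs, and she asked what happens in higher dimension.

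### New results

Call two facets $F,G$ **$s$-linked** if $F_i=G_j$ for some $i,j$ with $|i-j|\le s$. The **$s$-components** of $\Delta$ are the classes of the equivalence relation this generates.

**Theorem A.** *$\Delta$ is Gröbner if and only if every $(m-r)$-component of $\Delta$ is convex.*

For example, $\{124,345\}$ is Gröbner for $m=3$ but not for $m\ge4$.

Recall that $\Delta$ is *strongly connected* if any two facets are joined by a chain of facets in which neighbors share $r-1$ vertices.

**Corollary B.**

1. *A strongly connected complex with vertex set $[n]$ is Gröbner if and only if its labeling is unit-interval. So traceability can be deleted from Main Theorem V of [BSV].*
2. *If $m\ge 2r-1$, an arbitrary pure complex has a Gröbner labeling if and only if it has a unit-interval labeling.*
3. *Let $r=m$. For diagonal orders, $\mathcal G$ is a Gröbner basis if and only if $\Delta$ is lcm-closed. For every $m\ge3$ this equivalence fails for some other term order.*

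**Theorem C.** *If $\Delta$ is Gröbner and $\operatorname{char}K>0$, then $S/J_\Delta$ is F-pure.*

This covers lcm-closed complexes (for diagonal orders and all $r\le m$) and closed complexes (for $r=m$). Both cases were left open in [BSV, Remark 83].

For the last result let $r=m<n$. Call $\Delta$ **nested-closed** if every facet $F$ has a chain $F^1\subset\dots\subset F^m=F$, where $F^k$ consists of $k$ consecutive entries of $F$, such that $\Delta$ contains every $m$-set $G$ with
$$|G\cap[\min F^k,\max F^k]|\ge k\qquad\text{for all }k.$$
There are $2^{m-1}$ such chains. *Semi-closed* is the special case in which only two are allowed: the initial segments and the final segments. We also consider the following exchange condition.

> **(E)** If $F\in\Delta$, $a,b\in F$, $g\notin F$ and $a<g<b$, then $F-a+g\in\Delta$ or $F-b+g\in\Delta$.

Semi-closed complexes satisfy (E). For graphs, (E) is the definition of weakly closed.

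**Theorem D.** *Let $r=m<n$.*

1. *If $\Delta$ is nested-closed, then $J_\Delta\in\mathcal C_\mu$. Hence $J_\Delta$ has a squarefree initial ideal, is radical, and has an F-pure quotient in positive characteristic. For each $m\ge3$, some nested-closed complex is not semi-closed in any labeling.*
2. *$\sqrt{J_\Delta}\in\mathcal C_\mu$ if and only if $\Delta$ satisfies (E).*

Part 2 answers Seccia's question for $\mathcal C_\mu$ up to radical. We do not classify the complexes satisfying (E) for which $J_\Delta$ is radical. It is not always radical: $\{134,135,234,235\}$ satisfies (E) and is a relabeling of the non-radical [BSV, Example 73].

## 2. Tools

We use the following known facts.

**(F1)** The $t$-minors of a generic $m\times q$ matrix generate a prime ideal $I_t$ of height $(m-t+1)(q-t+1)$ [BV]. They form a Gröbner basis for diagonal orders [St]. The maximal minors form a Gröbner basis for every term order [BZ, SZ].

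**(F2)** Let $m<n$. Let $\mu$ be the product of the minors whose main diagonals are the $m+n-1$ full northwest-to-southeast diagonals of $X$. Let $\mathcal C_\mu$ be the smallest family of ideals that contains $(\mu)$ and is closed under sums, intersections, and colons by arbitrary ideals. By [Kn1, Se1, Se2], for a diagonal order:

- each $I\in\mathcal C_\mu$ has a squarefree initial ideal, its minimal primes lie in $\mathcal C_\mu$, and $S/I$ is F-pure in positive characteristic;
- $\operatorname{in}(I+I')=\operatorname{in}I+\operatorname{in}I'$ for $I,I'\in\mathcal C_\mu$;
- $I_t(X_{[a,b]})\in\mathcal C_\mu$ for $1\le t\le\min(m,b-a+1)$.

From now on $s=m-r$.

**Proof of sufficiency in Theorem A.** The ideal of a convex family $\mathcal A$ is a sum of ideals $I_r(X_Q)$, where the $Q$ are intervals of $V(\mathcal A)$. Apply (F1) and (F2) to $X_{V(\mathcal A)}$, appending unused columns if necessary. This shows that $\mathcal A$ is Gröbner.

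The variable $x_{t,F_i}$ occurs in the leading term of a minor on the columns $F$ exactly when $i\le t\le i+s$. So the leading terms belonging to different $s$-components use disjoint sets of variables. Buchberger's criterion finishes the proof. ∎

For necessity we need two lemmas. Reversing the order of both rows and columns preserves diagonal orders, links and convexity. We refer to this as *reversal*.

A *$\Delta$-diagonal* is the set of cells on the main diagonal of a minor in $\mathcal G$. The first lemma is in the spirit of the S-polynomial computation in [BSV, Lemma 86]. The new point is to choose a diagonal order that isolates two rows.

**Lemma 1.** *Let $\Delta$ be Gröbner. Let $P,Q$ be $\Delta$-diagonals that both contain $(t,v)$, and whose cells in row $t+1$ are $(t+1,\alpha)$ and $(t+1,\beta)$, in either order, with $\alpha<\beta$. Then some $\Delta$-diagonal uses only the cells*
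$$(t,\alpha),\quad(t+1,\beta),\quad(t+1,v)$$
*and cells of $P\cup Q$ outside rows $t,t+1$.*

*Proof.* Give $x_{kj}$ weight $kj$ if $k\le t$, and weight $(k-1)j$ if $k>t$. By the rearrangement inequality, the terms of largest weight in a minor are its main diagonal and, if it uses both rows $t,t+1$, the term obtained by swapping these rows. So comparing weights first, and breaking ties by a diagonal order, gives a diagonal order.

Say $(t+1,\alpha)\in P$. Let $f,g$ be the minors with diagonals $P,Q$. Let $p,q$ be the products of their diagonal entries outside rows $t,t+1$. The part of largest weight of $q\,x_{t+1,\beta}f-p\,x_{t+1,\alpha}g\in J_\Delta$ is
$$-pq\,x_{t+1,v}\,(x_{t,\alpha}x_{t+1,\beta}-x_{t,\beta}x_{t+1,\alpha}).$$
Its leading monomial $pq\,x_{t+1,v}x_{t,\alpha}x_{t+1,\beta}$ must be divisible by the leading term of a member of $\mathcal G$. ∎

For sets of vertices, write $U\to W$ if the three sets $U\setminus W$, $U\cap W$, $W\setminus U$ are nonempty and $U\setminus W<U\cap W<W\setminus U$ elementwise.

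**Lemma 2.** *Consider a finite connected graph whose nodes are convex families. Suppose that each edge is directed, from $\mathcal A$ to $\mathcal B$, so that $V(\mathcal A)\to V(\mathcal B)$. Suppose that any two distinct in-neighbors of a node are adjacent, and likewise any two distinct out-neighbors. Then the union of the families is convex.*

*Proof.* A shortest path cannot change direction, since the last hypothesis would give a shortcut. So any two nodes lie on a directed path, with vertex sets $W_0\to\dots\to W_l$.

By induction on $i$, the set $W_i$ is a final segment of $W_0\cup\dots\cup W_i$, and the elements added at the next step are larger than all earlier ones. Thus each $W_i$ is an interval of $W_0\cup\dots\cup W_l$.

Hence every vertex of any node that lies in the range of $V(\mathcal A)$ belongs to $V(\mathcal A)$. Convexity of the union now follows from convexity of each $\mathcal A$. ∎

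## 3. Necessity for maximal minors

In this section $m=r$ and $\Delta$ is Gröbner. Facets $F,G$ *agree at $i$* if $F_i=G_i$.

Every $\Delta$-diagonal now meets every row. The diagonal given by Lemma 1 therefore uses $(t,\alpha)$, and then $(t+1,\beta)$ because $v<\alpha$. Together with reversal this gives:

> **(X)** Suppose facets $F,G$ agree at exactly one of the positions $t,t+1$, and have entries $\alpha<\beta$ at the other. Then there is a facet $H$ with $H_t=\alpha$, $H_{t+1}=\beta$, and $H_k\in\{F_k,G_k\}$ for all other $k$.

**Lemma 3.** *If two facets agree at some position and their union has $r+1$ elements, then their union is a clique.*

*Proof.* Let the union be $Z=\{z_1<\dots<z_{r+1}\}$, and put $T=\{i:Z-z_i\in\Delta\}$. For $i<j$ in $T$, the facets $Z-z_i$ and $Z-z_j$ differ exactly at positions $i,\dots,j-1$. If $i>1$, then (X) with $t=i-1$ produces $Z-z_{i-1}$. If $j\le r$, then (X) with $t=j-1$ produces $Z-z_{j+1}$. Iterating,
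$$i<j\text{ in }T\quad\Longrightarrow\quad[1,i]\cup[j,r+1]\subseteq T.$$
In particular $1,r+1\in T$. The facets $Z-z_1$ and $Z-z_{r+1}$ agree nowhere, so $T$ also contains some $k$ with $1<k<r+1$. The pairs $(1,k)$ and $(k,r+1)$ now give $T=[1,r+1]$. ∎

**Lemma 4.** *If distinct maximal cliques $Q,Q'$ share at least $r$ vertices, then $Q\to Q'$ or $Q'\to Q$.*

*Proof.* Suppose some $w\in Q'\setminus Q$ lies in the range of $Q$. Choose $D$ maximal such that $Q\cap Q'\subseteq D\subseteq Q$ and $D+w$ is a clique. Then $D\ne Q$, since $Q$ is maximal.

There is $u\in Q\setminus D$ such that $u,w$ are both greater than $\min D$ or both less than $\max D$. Indeed, take $u=\max Q$ if $w>\max D$, take $u=\min Q$ if $w<\min D$, and take any $u$ otherwise. By reversal, assume $u,w>\min D$.

Every $(r-2)$-subset of $D$ lies in an $(r-1)$-subset $E\subseteq D$ containing $\min D$. The facets $E+u$ and $E+w$ agree at position 1, so $E+u+w$ is a clique by Lemma 3. Since $D+u$ and $D+w$ are cliques, it follows that $D+u+w$ is a clique. This contradicts the choice of $D$.

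So $Q'\setminus Q$ avoids the range of $Q$, and likewise $Q\setminus Q'$ avoids the range of $Q'$. An element of $Q\setminus Q'$ and an element of $Q'\setminus Q$ cannot lie on the same side of $Q\cap Q'$, because the nearer one would be in the range of the other clique. Both differences are nonempty, so the lemma follows. ∎

Define *blocks* as the classes of the equivalence relation on facets generated by lying in a common clique.

**Every block is convex.** To see this, join two of its maximal cliques when they share at least $r$ vertices. This graph is connected, and Lemma 4 directs its edges. Two in-neighbors of $Q$ both contain the first $r$ vertices of $Q$, so they are adjacent. The same holds for out-neighbors, using the last $r$ vertices. So Lemma 2 applies.

The next lemma therefore proves Theorem A for $m=r$.

**Lemma 5.** *The blocks are the $0$-components.*

*Proof.* Any facet in a clique can be turned into the first $r$ vertices of the clique by lowering one entry at a time. As $r\ge2$, each step is a $0$-link. So each block lies in a $0$-component.

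For the converse, suppose that some facets $F,G$ in different blocks agree somewhere. Choose them with the fewest disagreements. Lemma 3 shows that $r\ge3$. After reversal and swapping $F,G$ if needed, there is $t$ with
$$F_t=G_t,\qquad \alpha=F_{t+1}<G_{t+1}=\beta.$$
Let $H$ be given by (X).

Suppose $H$ is in the block of $G$. Then $\alpha$ is a vertex of this block, and $G_t<\alpha<\beta$. By convexity, $G-\beta+\alpha$ is in the block of $G$. It has fewer disagreements with $F$ than $G$ has, a contradiction.

So $H$ and $G$ are in different blocks. They agree at $t+1$ and disagree at $t$. At the other positions they can disagree only where $F$ and $G$ do. Minimality forces $H_k=F_k$ for all $k\ne t,t+1$.

Since $r\ge3$, Lemma 3 shows that $F\cup H=F+\beta$ is a clique. Hence $F-\alpha+\beta$ is in the block of $F$. It is obtained from $F$ by changing only position $t+1$, because $\beta<H_{t+2}=F_{t+2}$ when $t+2\le r$. So it has fewer disagreements with $G$ than $F$ has, again a contradiction. ∎

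## 4. Necessity for smaller minors

Let $\mathcal A$ be convex with vertices $w_1<\dots<w_N$. Its *windows* are the sets $\{w_j,\dots,w_{j+r-1}\}$, indexed by $j=1,\dots,N-r+1$. By convexity, the first and last windows belong to $\mathcal A$.

**Lemma 6.** *Let $e\ge1$, and let $\mathcal A\neq\mathcal B$ be convex $(e-1)$-components. Suppose $F\in\mathcal A$, $G\in\mathcal B$ and $F_i=G_{i-e}=v$. Then $v$ is the $i$-th entry of the last window of $\mathcal A$, and the $(i-e)$-th entry of the first window of $\mathcal B$.*

*Proof.* For $E\in\mathcal A$, let $T_E$ be the set of indices of the windows contained in the range of $E$. This is a nonempty interval of integers, and these windows belong to $\mathcal A$. If $E_l=w_k$, then $k-l+1\in T_E$. So for $(e-1)$-linked $E,E'$, the sets $T_E,T_{E'}$ are at distance at most $e-1$. Since $\mathcal A$ is an $(e-1)$-component, successive elements of $T=\bigcup_E T_E$ differ by at most $e$. Also $N-r+1\in T$.

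Write $v=w_k$. Then $j=k-i+1\in T$, and $v$ is the $i$-th entry of window $j$. If $j<N-r+1$, choose $j'\in T$ with $1\le j'-j\le e$. As $i>e$, window $j'$ contains $v$, at a position in $[i-e,i-1]$. That window is then $(e-1)$-linked to $G$, which is impossible. So $j=N-r+1$. The statement about $\mathcal B$ follows by reversal. ∎

**End of the proof of Theorem A.** We use induction on $s=m-r$. Let $s\ge1$ and let $\Delta$ be Gröbner. Then $\Delta$ is also Gröbner for $m-1$ rows, since a monomial that avoids the last row can be divisible only by diagonals that avoid it. So the $(s-1)$-components are convex.

Let $\mathcal A\ne\mathcal B$ be $(s-1)$-components that contain $s$-linked facets. The positions in such a link differ by exactly $s$. After swapping $\mathcal A,\mathcal B$ if needed, Lemma 6 applies with $e=s$. Let $F$ be the last window of $\mathcal A$ and $G$ the first window of $\mathcal B$. Then $F_k=G_{k-s}$ for at least one $k\in[s+1,r]$.

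**Claim.** *$F_k=G_{k-s}$ for all $k\in[s+1,r]$.*

Suppose not. Using reversal, which exchanges the roles of $\mathcal A$ and $\mathcal B$, we may assume that there is $t$ with $s+1\le t<r$ such that
$$F_t=G_{t-s}=v,\qquad F_{t+1}\ne G_{t+1-s}.$$
In particular $t\ge2$ and $r\ge3$. Apply Lemma 1 to
$$P=\{(k,F_k):1\le k\le r\},\qquad Q=\{(k,G_{k-s}):s+1\le k\le m\}.$$
We obtain a $\Delta$-diagonal $H$, with column set $C\in\Delta$. The only cell in column $v$ available to $H$ is $(t+1,v)$.

If the $j$-th cell of $H$ is in row $k$, call $k-j$ its *offset*. The offsets lie in $[0,s]$ and weakly increase along $H$. By the definition of an $(s-1)$-link:

- (a) if $H$ has a cell of $P$ with offset less than $s$, then $C\in\mathcal A$;
- (b) if $H$ has a cell of $Q$ with positive offset, then $C\in\mathcal B$.

If some offset is $0$, then $H$ starts in row 1, necessarily with a cell of $P$, so $C\in\mathcal A$. If some offset is $s$, then $H$ ends in row $m$, necessarily with a cell of $Q$, so $C\in\mathcal B$. Otherwise (a) or (b) applies to any cell of $H$ outside rows $t,t+1$, and such a cell exists as $r\ge3$. Thus $C$ lies in exactly one of $\mathcal A,\mathcal B$.

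*Case $C\in\mathcal A$.* By (b), the first cell of $H$ is not in $Q$. So it is in $P$ or in rows $t,t+1$, and its column is at least $F_1$. Since $F$ is the last window, $C=F$. The $t$-th cell of $H$ is therefore $(t+1,v)$. The next cell is in column $F_{t+1}$ and in a row at least $t+2$. It is not in $P$, so it is a cell of $Q$ with positive offset. This contradicts (b).

*Case $C\in\mathcal B$.* All offsets are positive. So the last cell of $H$ is in a row greater than $r$, and belongs to $Q$. Its column is at most $G_r$. Since $G$ is the first window, $C=G$. The $(t-s)$-th cell of $H$ is therefore $(t+1,v)$, with offset $s+1$. This is impossible, and the claim is proved.

By the claim, the last $r-s$ vertices of $\mathcal A$ are the first $r-s$ vertices of $\mathcal B$. Hence $V(\mathcal A)\to V(\mathcal B)$.

Now fix an $s$-component, and join two of its $(s-1)$-components when they contain $s$-linked facets. This graph is connected, and we have just directed its edges. Two in-neighbors of a node have the same largest vertex. They therefore contain $0$-linked facets, and coincide. Likewise each node has at most one out-neighbor. By Lemma 2, the $s$-component is convex. ∎

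## 5. Proof of Corollary B

**(1)** Convex families are Gröbner by Section 2. Conversely, let $\Delta$ be Gröbner and strongly connected. Facets sharing $r-1$ vertices are $1$-linked, so for $m>r$ there is only one $s$-component, and Theorem A applies.

For $m=r$, join two $0$-components when they contain facets $F,G$ sharing $r-1$ vertices. This graph is connected. Such facets agree nowhere, so after swapping them, $F_i=G_{i-1}$ for $2\le i\le r$. By Lemma 6 with $e=1$, the last $r-1$ vertices of one component are the first $r-1$ vertices of the other. Lemma 2 now applies exactly as at the end of Section 4.

**(2)** For $s\ge r-1$, the $s$-components are the connected components. If they are convex, listing them one after another gives a unit-interval labeling. Conversely, a unit-interval labeling is Gröbner.

**(3)** Let $r=m$, and write $[F]$ for the maximal minor on $F$. Following [AV], $\Delta$ is *lcm-closed* for a given term order if the following holds. Let $Q,Q'$ be maximal cliques. Let $F\subseteq Q$ and $G\subseteq Q'$ be facets, not contained in $Q\cap Q'$, such that $\operatorname{in}[F]$ and $\operatorname{in}[G]$ are not coprime. Then there is a facet $H\subseteq Q\cap Q'$ such that $\operatorname{in}[H]$ divides $\operatorname{lcm}(\operatorname{in}[F],\operatorname{in}[G])$. By [AV], this condition implies that $\mathcal G$ is a Gröbner basis.

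Suppose the order is diagonal and $\Delta$ is Gröbner. Given such $F,G$, we have $F_i=G_i$ for some $i$. So $Q,Q'$ belong to the same $0$-component, and by convexity they are intervals of its vertex set. Say $\min Q<\min Q'$, so that $\max Q<\max Q'$. Then
$$H=\{G_1,\dots,G_i,F_{i+1},\dots,F_r\}$$
lies in $[\min Q',\max Q]$, hence in $Q\cap Q'$. Its leading term divides the lcm. So $\Delta$ is lcm-closed.

For the counterexample let $m\ge3$ and $n=m+1$. Let $\Delta$ consist of the $m$-sets containing $n$. Take a lexicographic order whose largest variables are $x_{11},\dots,x_{mm}$. If $f_u$ is the minor omitting column $u$, the leading monomials are
$$\operatorname{in}f_u=x_{u,n}\prod_{k\ne u}x_{kk}\quad(u\le m),\qquad \operatorname{in}f_n=\prod_kx_{kk}.$$

Let $0\ne f\in J_\Delta=(f_1,\dots,f_m)$. By (F1), $\operatorname{in}f$ is divisible by some $\operatorname{in}f_u$ with $u\le n$. It is also divisible by some $x_{k,n}$, as every term of $f$ is. If $u=n$, it is therefore divisible by $\operatorname{in}f_k$. So $f_1,\dots,f_m$ form a Gröbner basis.

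However, the maximal cliques are single facets, and $x_{33}$ divides both $\operatorname{in}f_1$ and $\operatorname{in}f_2$. So $\Delta$ is not lcm-closed. ∎

## 6. Proof of Theorem C

Let $p=\operatorname{char}K$, and let $\mathfrak m$ be the ideal generated by the variables. By Fedder's criterion [Fe], it suffices to find $g$ with
$$g^{p-1}J_\Delta\subseteq J_\Delta^{[p]},\qquad g^{p-1}\notin\mathfrak m^{[p]}.$$
We obtain the containment from orders of vanishing, a method used in [KV, DMN].

For each $s$-component $\mathcal A$, mark the cells of $X_{V(\mathcal A)}$ that occur in the leading terms of its minors. A *run* is a sequence of marked cells, each one step southeast of the previous one in the matrix $X_{V(\mathcal A)}$. The maximal runs partition the marked cells, and each is the main diagonal of a minor.

Let $g$ be the product of these minors, over all maximal runs of all components. Different components mark disjoint sets of variables, so $\operatorname{in}g$ is squarefree. Hence $g^{p-1}\notin\mathfrak m^{[p]}$.

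By Theorem A, $J_\Delta$ is a sum of primes $\mathfrak p=I_r(X_Q)$, where $Q$ is an interval of some $V(\mathcal A)$ and all $r$-subsets of $Q$ lie in $\mathcal A$. Fix one of them. Its height $h=(m-r+1)(|Q|-r+1)$ equals the number of runs of length $r$ inside $X_Q$, since all cells of all such sequences are marked.

A maximal run with $e\ge r$ cells in $X_Q$ contains exactly $e-r+1$ of these $h$ runs. By Laplace expansion, its minor lies in $I_e(X_Q)$. Over $S_{\mathfrak p}$, row and column operations turn $X_Q$ into the direct sum of an identity matrix of size $r-1$ and a matrix with entries in $\mathfrak pS_{\mathfrak p}$. So $I_e(X_Q)\subseteq\mathfrak p^{e-r+1}S_{\mathfrak p}$. Multiplying over the maximal runs gives $g\in\mathfrak p^hS_{\mathfrak p}$.

The ideal $\mathfrak pS_{\mathfrak p}$ has $h$ generators. Therefore
$$g^{p-1}\mathfrak p\subseteq\mathfrak p^{h(p-1)+1}S_{\mathfrak p}\subseteq\mathfrak p^{[p]}S_{\mathfrak p}.$$
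Frobenius is flat on $S$, so $\mathfrak p^{[p]}$ is $\mathfrak p$-primary. Thus $g^{p-1}\mathfrak p\subseteq\mathfrak p^{[p]}$. Summing over these primes completes the proof. ∎

## 7. Proof of Theorem D

### Part 1

Fix a facet $F$ and its chain, and let $R_k$ be the range of $F^k$. Let $\Gamma_F$ be the family of $m$-sets $G$ with $|G\cap R_k|\ge k$ for all $k$. Then
$$J_{\Gamma_F}=\bigcap_{k=1}^m I_k(X_{R_k}).$$
This is [BSV, Lemma 76] when the $R_k$ are initial segments of $[n]$. The general case follows by permuting columns, since the $R_k$ are strictly nested and $|R_1|=1$. The $R_k$ are intervals in the original labeling, so $J_{\Gamma_F}\in\mathcal C_\mu$ by (F2). As $F\in\Gamma_F\subseteq\Delta$, we get $J_\Delta=\sum_FJ_{\Gamma_F}\in\mathcal C_\mu$.

For strictness let $m\ge3$, and put
$$A=[3,m+1],\qquad c=m+2,\qquad B=[m+3,2m+1],\qquad Z=A\cup\{c\}\cup B.$$
Let $\Delta$ consist of all $m$-subsets of $Z$ containing $c$, together with
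$$[1,m],\quad[2,m+1],\quad[m+3,2m+2],\quad[m+4,2m+3].$$
It is nested-closed: start the chain at $c$ if $c\in F$, and use any chain otherwise.

Suppose some order on the vertices makes $\Delta$ semi-closed. Then (E) holds in that order, to which "between" and "side" now refer. Let $g\in B+c$. No facet contains $g$ together with $1$ or $2$.

By (E) for $[1,m]$, the vertex $g$ is not between two elements of $[1,m]$. By (E) for $[2,m+1]$, it is not between $3$ and $m+1$. So all of $[1,m+1]$ lies on one side of $g$. By (E) for $B+c$, the vertex $1$ is not between two elements of $B+c$. Hence all of $B+c$ lies on one side of $A$. Symmetrically, all of $A+c$ lies on one side of $B$. Thus $c$ separates $A$ from $B$.

Choose a facet $F\subseteq Z$ that contains $c$ and both extreme elements of $Z$, and omits some $g\in A$ and some $h\in B$. This is possible because $m\ge3$. One semi-closed alternative for $F$ requires $F-c+g\in\Delta$, and the other requires $F-c+h\in\Delta$. Neither holds, a contradiction. ∎

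### Part 2

The next lemma says that under (E) the zero set of $J_\Delta$ is a union of interval rank strata, which are studied in [Kn2].

**Lemma 7.** *Assume (E). Let $M,M'$ be $m\times n$ matrices over an extension field of $K$, with the same rank on every interval of columns. If $J_\Delta$ vanishes at $M$, then it vanishes at $M'$.*

*Proof.* Consider three operations on a matrix with columns $v_1,\dots,v_n$:

1. Multiply on the left by an invertible matrix.
2. Multiply a column by a nonzero scalar.
3. Choose an index $g$ and a linear form $\lambda$ with $\lambda(v_g)=0$, and apply $\varphi(v)=v+\lambda(v)v_g$ to all columns to the right of $g$.

All three preserve the ranks of intervals. For the third, note that $\det\varphi=1$, and that it acts by column operations on any set of columns containing $g$.

They also preserve the vanishing of $J_\Delta$. Only the third operation and a facet $F$ with $g\notin F$ need checking. The new value of $[F]$ is
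$$[F]+\sum_{b\in F,\ b>g}\pm\lambda(v_b)\,[F-b+g].$$
Applying $\varphi^{-1}$ to all columns shows that it also equals
$$[F]+\sum_{a\in F,\ a<g}\pm\lambda(v_a)\,[F-a+g].$$
By (E), one of these two expressions involves only facets, so the new value is zero.

It remains to transform $M$ into $M'$ by these operations. Suppose their columns $v_j,v'_j$ already agree for $j<k$. Put $V_i=\langle v_i,\dots,v_{k-1}\rangle$, with $V_k=0$. The rank conditions say that $v_k\in V_i$ if and only if $v'_k\in V_i$.

If $v_k=0$, there is nothing to do. If $v_k\notin V_1$, apply an invertible map that fixes $V_1$ pointwise and sends $v_k$ to $v'_k$. Otherwise $v_k,v'_k\in V_i\setminus V_{i+1}$ for some $i<k$. After scaling $v_k$, we have
$$v'_k-v_k=\sum_{i<g<k}c_gv_g.$$
For each such $g$ in turn, use operation 3 with $\lambda(V_{i+1})=0$ and $\lambda(v_k)=c_g$. This adds $c_gv_g$ to column $k$ and fixes the earlier columns. Induction on $k$ finishes the proof. ∎

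**(E) implies $\sqrt{J_\Delta}\in\mathcal C_\mu$.** Let $\mathfrak p$ be a minimal prime of $J_\Delta$. For each interval $R$, let $\rho(R)$ be the rank of $X_R$ over the fraction field of $S/\mathfrak p$. Then
$$I=\sum_R I_{\rho(R)+1}(X_R)\subseteq\mathfrak p.$$
Choose a minimal prime $\mathfrak q$ of $I$ contained in $\mathfrak p$. Since $I\subseteq\mathfrak q\subseteq\mathfrak p$, the matrix $X$ has the same interval ranks modulo $\mathfrak q$ and modulo $\mathfrak p$. Lemma 7, applied in a common extension of the two fraction fields, gives $J_\Delta\subseteq\mathfrak q$.

So $\mathfrak p=\mathfrak q$. In particular $I\ne0$, and (F2) gives $I\in\mathcal C_\mu$ and $\mathfrak p\in\mathcal C_\mu$. Now intersect over all $\mathfrak p$.

**$\sqrt{J_\Delta}\in\mathcal C_\mu$ implies (E).** Suppose (E) fails for $F,a,g,b$. Put
$$Z=F+g,\qquad C=\{z\in Z:Z-z\notin\Delta\},\qquad c=|C|.$$
Then $a,b\in C$ and $g\notin C$. So $2\le c\le m$, and $C$ is not an interval of $Z$.

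Let $N$ be the ideal generated by the variables in the columns outside $Z$. By (F2), $\sqrt{J_\Delta}+N\in\mathcal C_\mu$. The kernel of a rank-$m$ matrix with column set $Z$ is spanned by its vector of signed maximal minors. So $J_\Delta$ vanishes at such a matrix, extended by zero columns, exactly when the columns in $C$ are dependent. Such matrices exist, and rank $m$ is an open condition. Therefore the prime $\mathfrak p=I_c(X_C)+N$ is minimal over $\sqrt{J_\Delta}+N$, and $\mathfrak p\in\mathcal C_\mu$.

Let $C'\ne C$ consist of the $c$ consecutive elements of $Z$ starting at $\min C$. Then
$$\mathfrak p'=I_c(X_{C'})+N=I_c(X_{[\min C',\max C']})+N\in\mathcal C_\mu.$$
So $\operatorname{in}(\mathfrak p+\mathfrak p')=\operatorname{in}\mathfrak p+\operatorname{in}\mathfrak p'$. By (F1), the two-facet complex $\{C,C'\}$ is therefore Gröbner for minors of size $c$.

Its facets are $0$-linked, so it is convex by Theorem A. But $C'$ lies in the range of $C$, so convexity requires at least $c+1\ge3$ facets. This contradiction completes the proof. ∎
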